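\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\psd}{p_{\mathrm{sd}}}
\numberwithin{equation}{section}

\title{The critical point of the planar random-cluster model\\
with $q\ge1$ by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the random-cluster model on $\bbZ^2$ with $q\ge1$
has critical point $\sqrt q/(1+\sqrt q)$, and that connection probabilities
decay exponentially below it. The main step is a comparison on finite graphs,
proved by induction on the number of edges: lowering $p$ shrinks a cluster more
than a small exponential penalty on its volume does. It extends to all $q\ge1$
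an inequality of Vanneuville for Bernoulli percolation. The proof needs no RSW
estimate, no sharp threshold or decision tree inequality, and no differential
inequality.
\end{abstract}

\section{Introduction}

The random-cluster model of Fortuin and Kasteleyn \cite{FK72} is a dependent
percolation model which contains Bernoulli percolation and encodes the Ising and
Potts models. We fix its cluster weight $q\ge1$ throughout.

Let $G=(V,E)$ be a finite subgraph of $\bbZ^2$. A \emph{configuration}
$\omega\in\{0,1\}^E$ declares the edge $e$ \emph{open} if $\omega_e=1$ and
\emph{closed} otherwise. Its \emph{clusters} are the connected components of the
graph formed by $V$ and the open edges. For $S\subset V$ and $p\in(0,1)$, the
random-cluster measure \emph{wired on $S$} is the probability measure
\[
\phi^S_{G,p}(\omega)\ \propto\ \Big(\frac p{1-p}\Big)^{|\omega|}\,q^{k_S(\omega)},
\]
where $|\omega|$ counts the open edges and $k_S(\omega)$ counts the clusters
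disjoint from $S$. Taking $S$ empty or a single vertex gives the same measure,
called \emph{free}.

Write $\|\cdot\|$ for the sup norm, $\Lambda_n$ for the subgraph induced by
$\{x:\|x\|\le n\}$, and $\partial\Lambda_n:=\{x:\|x\|=n\}$. The free and wired
measures $\phi^0_p$ and $\phi^1_p$ on $\bbZ^2$ are the weak limits of
$\phi^\emptyset_{\Lambda_n,p}$ and $\phi^{\partial\Lambda_n}_{\Lambda_n,p}$. For
$p=0$ (resp.\ $p=1$) all edges are closed (resp.\ open). We write $x\lr y$ if $x$
and $y$ are in the same cluster, and $x\lr\infty$ if the cluster of $x$ is
infinite. Set
\[
p_c:=\inf\{p:\phi^1_p[0\lr\infty]>0\},\qquad \psd:=\frac{\sqrt q}{1+\sqrt q}.
\]
Our purpose is to give an elementary proof of the following theorem of Beffara
and Duminil-Copin \cite{BD12}.

\begin{theorem}\label{thm:1}
For every $q\ge1$, one has $p_c=\psd$. Moreover, for every $p<p_c$ there is
$c=c(p,q)>0$ such that
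\[
\phi^1_p[0\lr x]\le\exp(-c\|x\|)\qquad\text{for all }x\in\bbZ^2.
\]
\end{theorem}

The proof in \cite{BD12}, and the later ones in \cite{DM16,DRT18}, combine
Russo--Seymour--Welsh (RSW) estimates with a sharp threshold theorem. The
shortest proof we know of is that of Duminil-Copin, Raoufi and Tassion
\cite{DRT19}. It extends the OSSS inequality on decision trees to monotonic
measures, deduces a family of differential inequalities, analyses this family,
and concludes by a non-coexistence argument. We keep the last step, and replace
the first three by one induction.

We also recover the crossing statement on which \cite{DRT18} is built. Let
$\calC_h(a,b)$ be the event that an open path in $[-a,a]\times[-b,b]$ joins the
left side of this rectangle to its right side.

\begin{theorem}\label{thm:2}
Let $q\ge1$ and $p\in[0,1]$, and suppose that
$\inf_{n\ge1}\phi^1_p[\calC_h(n,n)]>0$. For every $\delta\in(0,1-p]$ there is
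$c>0$ such that $\phi^1_{p+\delta}[\calC_h(2n,n)]\ge1-e^{-cn}$ for all $n\ge0$.
\end{theorem}

Both theorems follow from three propositions. Let $C_x$ be the vertex set of the
cluster of $x$, and let $C_S:=\bigcup_{x\in S}C_x$. A function of sets is
\emph{increasing} if it is non-decreasing for inclusion.

\begin{proposition}[Comparison with a penalized cluster]\label{prop:1}
Let $p,p'\in(0,1)$ and $h>0$ satisfy
\begin{equation}\label{eq:hyp}
\frac{p'}{1-p'}\le\lambda\,\frac p{1-p},
\qquad\text{where}\quad\lambda:=\phi^0_p\big[e^{-h|C_0|}\big].
\end{equation}
For every finite subgraph $G=(V,E)$ of $\bbZ^2$, every $S\subset V$ and every
increasing $f:2^V\to\mathbb R$,
\begin{equation}\label{eq:comp}
\phi^S_{G,p'}\big[f(C_S)\big]\ \le\
\frac{\phi^S_{G,p}\big[f(C_S)\,e^{-h|C_S|}\big]}{\phi^S_{G,p}\big[e^{-h|C_S|}\big]}.
\end{equation}
\end{proposition}

This is the new step. For $q=1$ and $S=\{0\}$, an inequality of this form is due
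to Vanneuville \cite{Van23}, as is the idea of deducing sharpness from it.
Choosing $f(C)=e^{h|C|}$ leads to the next statement.

\begin{proposition}[Sharpness]\label{prop:2}
Let $0<p'<p<1$. If $\phi^0_p[0\lr\infty]=0$, there are $K,h>0$ such that
$\phi^1_{p'}[\,|C_0|\ge k\,]\le Ke^{-hk}$ for all $k\ge1$.
\end{proposition}

The third proposition is classical. We prove it so that the paper is
self-contained. Define $p^*$ by $pp^*=q(1-p)(1-p^*)$. The map $p\mapsto p^*$ is
decreasing and fixes $\psd$.

\begin{proposition}[Non-coexistence]\label{prop:3}
For every $p\in(0,1)$, at least one of $\phi^0_p[0\lr\infty]$ and
$\phi^1_{p^*}[0\lr\infty]$ is zero.
\end{proposition}

Proposition~\ref{prop:3} supplies the hypothesis of Proposition~\ref{prop:2} at
$\psd$. This gives exponential decay below $\psd$, and then percolation above
$\psd$ by duality.

\paragraph{Notation and background}
We write $\mu[X]$ for the expectation of $X$ under $\mu$. We use only the
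following basic facts about the model, all in \cite[Chapters 3, 4 and 6]{Gri06}.
Here $p\in(0,1)$.
\begin{description}
\item[FKG.] Under each measure above, two bounded increasing functions of
$\omega$ have non-negative covariance.
\item[Finite energy.] Under each measure above, the conditional probability that
an edge is open, given all other edges, lies between $p/(p+q(1-p))$ and $p$.
\item[Boundary conditions.] If $F$ is an increasing function of the edges of
$G$, then $\phi^\emptyset_{G,p}[F]\le\phi^0_p[F]\le\phi^1_p[F]$. If
$G=\Lambda_n$, then also
$\phi^1_p[F]\le\phi^{\partial\Lambda_n}_{\Lambda_n,p}[F]$.
\item[Invariance.] The measures $\phi^0_p$ and $\phi^1_p$ are invariant under
the automorphisms of $\bbZ^2$ and ergodic under translations.
\item[Duality.] Define $\omega^*$ on $(\frac12,\frac12)+\bbZ^2$ by opening
exactly the edges that cross a closed edge of $\omega$. If $\omega$ has law
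$\phi^i_p$, $i\in\{0,1\}$, then $\omega^*$ has the translated law
$\phi^{1-i}_{p^*}$.
\end{description}

\paragraph{Organization}
Sections~\ref{sec:2}, \ref{sec:3} and \ref{sec:4} prove the three propositions
in order, and Section~\ref{sec:5} deduces the theorems. Each section closes with
comments on earlier work and on the scope of the argument.

\section{Proof of Proposition~\ref{prop:1}}\label{sec:2}

We first record the usual description of the model outside a cluster.

\begin{lemma}\label{lem:out}
Let $U$ be a possible value of $C_S$, and let $y\in V\setminus U$. The law of
$|C_y|$ under $\phi^S_{G,p}[\,\cdot\mid C_S=U]$ is stochastically dominated by
the law of $|C_0|$ under $\phi^0_p$.
\end{lemma}

\begin{proof}
Let $G'$ be the subgraph of $G$ induced by $V\setminus U$. The event $\{C_S=U\}$
does not depend on the edges of $G'$. On this event, all edges from $U$ to
$V\setminus U$ are closed, and $k_S$ is the number of clusters in $G'$. The
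configuration on $G'$ thus has conditional law $\phi^\emptyset_{G',p}$, which is
dominated by $\phi^0_p$. We conclude by translation invariance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Set $v:=p/(1-p)$ and $v':=p'/(1-p')$, and write $C$ for $C_S$. To the pair
$(G,S)$ we associate the two probability measures
\[
\mu(\omega)\ \propto\ (v')^{|\omega|}\,q^{k_S(\omega)},\qquad\qquad
\nu(\omega)\ \propto\ v^{|\omega|}\,q^{k_S(\omega)}\,e^{-h|C(\omega)|}.
\]
The claim is that $\mu[f(C)]\le\nu[f(C)]$. We prove it for all $S$ and all
increasing $f$ at once, by induction on $|E|$.

If no edge joins $S$ to $V\setminus S$, then $C=S$ and the claim is trivial.
Otherwise, pick an edge $e=xy$ with $x\in S$ and $y\notin S$, and let
$G\setminus e:=(V,E\setminus\{e\})$. Let $\mu_i$ and $\nu_i$ be the measures
$\mu$ and $\nu$ conditioned on $\omega_e=i$. Closing $e$ has the same effect on
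$C$ and $k_S$ as deleting it. Opening $e$ has the same effect as deleting it and
adding $y$ to $S$. Hence $\mu_0,\nu_0$ are the measures associated with
$(G\setminus e,S)$, and $\mu_1,\nu_1$ are those associated with
$(G\setminus e,S\cup\{y\})$. By the induction hypothesis,
\begin{equation}\label{eq:IH}
\mu_i[g(C)]\le\nu_i[g(C)]\qquad\text{for $i\in\{0,1\}$ and every increasing $g$.}
\end{equation}

We now show that $a:=\mu[\omega_e=1]$ is at most $b:=\nu[\omega_e=1]$. Start
from a configuration in which $e$ is closed, and open $e$. If $y\in C$, then $C$
and $k_S$ do not change. If $y\notin C$, then $C$ absorbs $C_y$ and $k_S$ drops
by one. Define
\[
g(C):=\begin{cases}1&\text{if }y\in C,\\ 1/q&\text{if }y\notin C.\end{cases}
\]
This function is increasing because $q\ge1$. Summing the weights gives
\begin{equation}\label{eq:odds}
\frac a{1-a}=v'\,\mu_0[g(C)],\qquad\qquad
\frac b{1-b}=v\,\nu_0\big[g(C)\,e^{-h|C_y\setminus C|}\big].
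\end{equation}
Once $C$ is given, the penalty $e^{-h|C|}$ is constant, so $\nu_0$ and
$\phi^S_{G\setminus e,p}$ have the same conditional law given $C$.
Lemma~\ref{lem:out} therefore yields
$\nu_0[e^{-h|C_y\setminus C|}\mid C]\ge\lambda$ when $y\notin C$. When $y\in C$,
this conditional expectation equals $1\ge\lambda$. Consequently,
\begin{equation}\label{eq:key}
\frac b{1-b}\ \ge\ \lambda v\,\nu_0[g(C)]
\ \overset{\eqref{eq:hyp},\,\eqref{eq:IH}}{\ge}\ v'\,\mu_0[g(C)]
\ =\ \frac a{1-a},
\end{equation}
so that $a\le b$.

Finally, the FKG inequality for $\mu$ gives $\mu_0[f(C)]\le\mu_1[f(C)]$. Thus
\begin{align*}
\mu[f(C)]&=(1-a)\,\mu_0[f(C)]+a\,\mu_1[f(C)]\\
&\le(1-b)\,\mu_0[f(C)]+b\,\mu_1[f(C)]\\
&\le(1-b)\,\nu_0[f(C)]+b\,\nu_1[f(C)]=\nu[f(C)],
\end{align*}
where the last inequality is \eqref{eq:IH} applied to $f$.
\end{proof}

\noindent\textbf{Remarks and comments.}

\medbreak\noindent\textbf{1.}
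The measure $\nu$ is $\phi^S_{G,p}$ conditioned on $C_S$ avoiding an independent
ghost field. This conditioning, and the plan of comparing it edge by edge with a
decrease of $p$, are taken from \cite{Van23}. That paper builds on work of Russo
\cite{Rus82} and of Easo, and credits Tassion with suggesting the ghost field.
Its author reports that he did not succeed in extending the proof beyond
Bernoulli percolation.

\medbreak\noindent\textbf{2.}
Formula \eqref{eq:odds} shows the obstacle. For $q=1$, the function $g$ is
constant. For $q>1$, the edge $e$ is more likely to be open when $y$ is already
connected to $S$. The penalty makes such a connection less likely, and there is
no evident reason for the loss to be small. What we add is the observation that
this loss need not be estimated. Since $g$ is an increasing function of $C$ on a
smaller graph, the statement being proved controls it. The induction hypothesis
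is thus used twice, for $g$ and for $f$.

\section{Proof of Proposition~\ref{prop:2}}\label{sec:3}

Since $C_0$ is $\phi^0_p$-almost surely finite, $\lambda=\phi^0_p[e^{-h|C_0|}]$
tends to $1$ as $h\downarrow0$. Fix $h>0$ so small that \eqref{eq:hyp} holds.
Proposition~\ref{prop:1} with $f(C)=e^{h|C|}$ gives, for all $n\ge1$ and
$S\subset\Lambda_n$,
\begin{equation}\label{eq:mom}
\phi^S_{\Lambda_n,p'}\big[e^{h|C_S|}\big]\ \le\
\frac1{\phi^S_{\Lambda_n,p}\big[e^{-h|C_S|}\big]}.
\end{equation}
We apply this inequality to two sets $S$.

\paragraph{The free measure.}
Take $S=\{0\}$. Both measures in \eqref{eq:mom} are then free, so the
denominator is at least $\lambda$. The event $\{|C_0|\ge k\}$ depends on
finitely many edges. By Markov's inequality, letting $n\to\infty$,
\begin{equation}\label{eq:free}
\phi^0_{p'}[\,|C_0|\ge k\,]\le\lambda^{-1}e^{-hk}.
\end{equation}

\paragraph{The wired measure.}
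Take $S=\partial\Lambda_n$. This set has $8n$ vertices and is joined to the rest
of $\Lambda_n$ by at most $8n$ edges. If these edges are closed, then $C_S=S$.
By finite energy, the denominator in \eqref{eq:mom} is at least
$(e^{-h}(1-p))^{8n}$. Jensen's inequality then gives
\[
\phi^S_{\Lambda_n,p'}\big[\,|C_S|\,\big]\le Mn,
\qquad\text{where }M:=8-\tfrac8h\log(1-p).
\]
As $\Lambda_n$ has more than $n^2$ vertices, one of them, say $x$, satisfies
$\phi^S_{\Lambda_n,p'}[x\in C_S]\le M/n$.

If the cluster of $x$ in $\bbZ^2$ has at least $k$ vertices, then the
restriction of $\omega$ to $\Lambda_n$ belongs to the increasing event
$\{x\in C_S\}\cup\{|C_x|\ge k\}$. By translation invariance and the comparison
of boundary conditions,
\[
\phi^1_{p'}[\,|C_0|\ge k\,]\ \le\ \phi^S_{\Lambda_n,p'}[x\in C_S]
+\phi^S_{\Lambda_n,p'}[x\notin C_S,\ |C_x|\ge k].
\]
The first term is at most $M/n$. The second is at most $\lambda^{-1}e^{-hk}$ by
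Lemma~\ref{lem:out} and \eqref{eq:free}. Letting $n\to\infty$ proves the
proposition with $K=1/\lambda$. \qed

\bigbreak\noindent\textbf{Remarks and comments.}

\medbreak\noindent\textbf{1.}
Planarity has not been used so far. Propositions~\ref{prop:1} and \ref{prop:2}
hold on $\bbZ^d$ with the same proofs, since
$|\partial\Lambda_n|/|\Lambda_n|\to0$. In that generality, sharpness was first
proved in \cite{DRT19}. Hutchcroft \cite{Hut20} treated the volume of clusters
directly, by combining the OSSS inequality with a ghost field.

\medbreak\noindent\textbf{2.}
The passage from free to wired boundary conditions usually relies on the fact
that $\phi^0_p=\phi^1_p$ for all but countably many $p$. Here it is a second
application of \eqref{eq:mom}.

\section{Proof of Proposition~\ref{prop:3}}\label{sec:4}

Write $\phi:=\phi^0_p$, and suppose that both probabilities are positive. By
duality and ergodicity, $\omega$ and $\omega^*$ both have an infinite cluster
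$\phi$-almost surely. Call a translate $B$ of $\Lambda_k$ a \emph{fork} if all
its edges are open and if, once these edges are deleted, at least three distinct
infinite clusters meet $B$. We show that forks have positive probability for
large $k$, and then that there is no room for them.

\paragraph{Step 1: forks exist.}
Cut the cycle $\partial\Lambda_k$ at its corners and at the midpoints of its
sides. This gives eight paths $I_1,\dots,I_8$, in cyclic order, which the
symmetries of the square permute transitively. Consider the following events,
which do not depend on the edges of $\Lambda_k$.
\begin{itemize}
\item $A_j$: an infinite self-avoiding open path starts on $I_j$ and never
returns to $\Lambda_k$.
\item $A_j^*$: an infinite self-avoiding path of $\omega^*$ stays outside
$[-k,k]^2$ and starts at the center of a face bordered by an edge of $I_j$.
\end{itemize}
If an infinite cluster meets $\Lambda_k$, then some $A_j$ occurs. The events
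$A_j$ are increasing, so by symmetry and FKG,
\[
(1-\phi[A_j])^8\ \le\ \phi[\text{no infinite cluster meets }\Lambda_k]
\ \xrightarrow[k\to\infty]{}\ 0.
\]
The same argument applies to the decreasing events $A_j^*$. We may therefore fix
$k$ such that $A_1\cap A_2^*\cap A_3\cap A_4^*\cap A_5\cap A_6^*$ has positive
probability.

On this event, the starting points of any two of the three open paths split
$\partial\Lambda_k$ into two arcs, and an infinite dual path leaves from each
arc. By planarity, the two open paths are not connected by open edges outside
$\Lambda_k$. Opening all the edges of $\Lambda_k$ thus creates a fork. By finite
energy, $\varepsilon:=\phi[\Lambda_k\text{ is a fork}]>0$.

\paragraph{Step 2: forks are too numerous.}
For large $n$, fix at least $n^2/(2k+1)^2$ vertex-disjoint translates of
$\Lambda_k$ inside $\Lambda_{n-1}$, and let $N$ be the number of forks among
them. Restrict $\omega$ to $\Lambda_n$ and contract each of these $N$ forks to a
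single vertex. Let $T$ be a minimal subgraph of the resulting graph that
connects the same pairs of vertices of $\partial\Lambda_n$. By minimality, $T$
is a forest whose leaves lie in $\partial\Lambda_n$.

Each fork is connected to three vertices of $\partial\Lambda_n$, any two of
which can be joined only through that fork. It is therefore a vertex of degree
at least three in $T$. A finite forest has no more such vertices than it has
leaves, so $N\le8n$. Taking expectations gives $\varepsilon n^2/(2k+1)^2\le8n$,
which is false for large $n$. \qed

\bigbreak\noindent\textbf{Remarks and comments.}

\medbreak\noindent\textbf{1.}
No idea in this section is new. Step 1 is Zhang's argument (see
\cite[Theorem 6.17]{Gri06}), and Step 2 is the counting argument of Burton and
Keane \cite{BK89}.

\medbreak\noindent\textbf{2.}
Step 2 can be skipped if one quotes the uniqueness of the infinite cluster:
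closing the edges of $\Lambda_k$ at the end of Step 1 already contradicts it.

\section{Proof of Theorems~\ref{thm:1} and \ref{thm:2}}\label{sec:5}

The cases in which an edge weight equals $0$ or $1$ are trivial, and we leave
them aside. Since $\psd^*=\psd$ and $\phi^1_{\psd}$ dominates $\phi^0_{\psd}$,
Proposition~\ref{prop:3} gives $\phi^0_{\psd}[0\lr\infty]=0$. By
Proposition~\ref{prop:2}, for every $p<\psd$ there are $K,h>0$ such that
\begin{equation}\label{eq:tail}
\phi^0_p[\,|C_0|\ge k\,]\le\phi^1_p[\,|C_0|\ge k\,]\le Ke^{-hk}
\qquad\text{for all }k\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $p<\psd$. Then \eqref{eq:tail} gives $\phi^1_p[0\lr\infty]=0$. For $x\ne0$,
the event $0\lr x$ requires that $|C_0|\ge\|x\|$ and that some edge at the
origin be open. Hence
\[
\phi^1_p[0\lr x]\le\min\big\{Ke^{-h\|x\|},\ 1-(1-p)^4\big\}\le e^{-c\|x\|}
\]
for a small enough $c>0$ independent of $x$. The bound is trivial for $x=0$.

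Let $p>\psd$. Under $\phi^1_p$, the configuration $\omega^*$ has law
$\phi^0_{p^*}$ with $p^*<\psd$, so its clusters satisfy \eqref{eq:tail}. If no
infinite cluster meets $\Lambda_n$, then a circuit of $\omega^*$ surrounds
$\Lambda_n$. For some $j\ge n$, this circuit passes through
$(j+\frac12,\frac12)$ and has at least $j$ vertices. Therefore
\[
\phi^1_p[\text{no infinite cluster meets }\Lambda_n]\le\sum_{j\ge n}Ke^{-hj}<1
\]
for large $n$. By translation invariance, $\phi^1_p[0\lr\infty]>0$. Thus
$p_c=\psd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $p<\psd$, then \eqref{eq:tail} and a union bound give
$\phi^1_p[\calC_h(n,n)]\le(2n+1)Ke^{-2hn}$, contrary to the hypothesis. Hence
$p\ge\psd$, and \eqref{eq:tail} holds at $(p+\delta)^*$. If $\calC_h(2n,n)$
fails, a path of $\omega^*$ crosses the rectangle from bottom to top. It starts
at one of $4n$ given vertices and has at least $2n$ vertices, so
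\[
1-\phi^1_{p+\delta}[\calC_h(2n,n)]\le4nKe^{-2hn}\qquad\text{for all }n\ge1.
\]
By finite energy, the left-hand side is smaller than $1$ for each $n$. It is
therefore at most $e^{-cn}$ for all $n\ge1$, provided $c>0$ is small enough. The
case $n=0$ is trivial.
\end{proof}

\noindent\textbf{Remarks and comments.}

\medbreak\noindent\textbf{1.}
The estimate \eqref{eq:tail} bounds the volume of the cluster, and not only its
radius, which is all that Theorem~\ref{thm:1} asks for.

\medbreak\noindent\textbf{2.}
As in \cite{DRT18}, Theorem~\ref{thm:2} can be proved without the self-dual
point. Under its hypothesis, Proposition~\ref{prop:2} forces
$\phi^0_r[0\lr\infty]>0$ for $r=p+\delta/2$. By Proposition~\ref{prop:3}, the
dual model does not percolate at $r^*$. Proposition~\ref{prop:2} then gives it
exponential tails at $(p+\delta)^*<r^*$.

\end{document}
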